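\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{The exact $\ell^{1}$-index of mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=T(\F_0,(\theta_n,\F_n)_{n=1}^\infty)$ be a mixed Tsirelson space built from arbitrary regular families. Leung and Tang obtained bounds for the block $\ell^1$-index of $X$ which coincide unless the indices of the families approach an ordinal $\omega^{\omega^\xi}$ from below. We prove a formula that holds in all cases. In the exceptional case it shows that the index is $\omega^{\omega^\xi}$ or $\omega^{\omega^\xi\cdot2}$, and it gives a necessary and sufficient condition for each value. We also determine the unrestricted Bourgain index of $X$ whenever the block index exceeds $\omega$. For example, Schlumprecht's space has block index $\omega^2$ and Bourgain index $\omega^3$.
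\end{abstract}
\maketitle

\section{Introduction}

A family $\F$ of finite subsets of $\N$ is \emph{regular} if it is \emph{hereditary} (closed under taking subsets), \emph{spreading} (closed under moving the elements of a set to the right, keeping their order) and compact in $2^{\N}$. Its index $\iota(\F)$ is the ordinal $\beta$ for which the Cantor--Bendixson derivative $\F^{(\beta)}$ equals $\{\emptyset\}$. We write $E<F$ for $\max E<\min F$. Sets $E_1<\dots<E_p$ are $\F$-\emph{admissible} if their minima form a member of $\F$. The restriction of a sequence $x$ to a set $E$ is denoted by $Ex$.

Fix regular families $(\F_n)_{n=0}^\infty$ containing all singletons, and a nonincreasing null sequence $(\theta_n)_{n=1}^\infty$ in $(0,1)$. The \emph{mixed Tsirelson space} $X=T(\F_0,(\theta_n,\F_n)_{n=1}^\infty)$ (see \cite{AD,LT}) is the completion of $c_{00}$ under the norm satisfying
\[
\|x\|=\max\Bigl\{\sup_{G\in\F_0}\|Gx\|_1,\ \sup_{n\ge1}\|x\|_{(n)}\Bigr\},\qquad
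\|x\|_{(n)}=\theta_n\sup\sum_{i}\|E_ix\|,
\]
where $(E_i)$ runs over the $\F_n$-admissible sequences. Put $\alpha_n=\iota(\F_n)$ and $\alpha=\sup_{n\ge1}\alpha_n$. As in \cite{LT}, there is no loss in assuming that $\alpha_n>1$ for $n\ge1$.

Leung and Tang \cite[Theorem 14]{LT} proved that the block $\ell^1$-index of $X$ (defined below) satisfies
\begin{equation}\label{LT}
\alpha_0\cdot\sup_{n\ge1}\alpha_n^\omega\ \le\ I_b(X)\ \le\ (\alpha_0\vee\alpha)\cdot\sup_{n\ge1}\alpha_n^\omega .
\end{equation}
The two bounds agree unless $\alpha=\omega^{\omega^\xi}$ for some $\xi\ge0$ and $\alpha_n<\alpha$ for all $n\ge0$. We call this the \emph{critical case}. In it the bounds are $\alpha$ and $\alpha^2$. For $\xi\ge1$ they found a condition on $(\theta_n,\alpha_n)$, later named $(\dagger)$, which forces the value $\alpha^2$. It always holds for limit $\xi$, and it is necessary for the standard Schreier families, but it is not necessary in general \cite[Theorems 16, 22 and 26]{LT}. They subsequently showed that $(\dagger)$ governs the spaces spanned by subsequences of the basis \cite{LT2}, and they studied block subspaces in \cite{LT3}. These results leave $I_b(X)$ undetermined for general families when $(\dagger)$ fails, and also when $\xi=0$.

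Our main aim is to close the gap in (\ref{LT}). For a finite set $A$ and $a\in A$, let $J_a$ be the interval from $a$ up to, but not including, the next element of $A$; let $J_a=\{a\}$ if $a=\max A$. Define
\[
w(A)=\max\Bigl\{\sum_{a\in A}\|J_ax\|:\|x\|\le1\Bigr\}.
\]
Thus $w(A)\le|A|$. This finite dimensional quantity is a fractional covering number (see \S2). For $m\ge1$ and $\ep>0$, consider the tree
\[
\T_m(\ep)=\Bigl\{(A_1,\dots,A_p):A_1<\dots<A_p,\ \bigcup_iA_i\in\F_m,\ \theta_mw(A_i)\ge\ep\text{ for all }i\Bigr\},
\]
and let $\rho(\ep)$ be the supremum over $m$ of the orders of these trees. Theorem \ref{main} states that, for every $X$ and every $\ep\in(0,1)$,
\[
I_b(X)=(\alpha_0\vee\rho(\ep))\cdot\sup_{n\ge1}\alpha_n^\omega .
\]
The upper bound is proved in \S\S2 and 3, and the lower bound in \S4. We also show in \S4 that the natural criterion in terms of inclusions between the families is false.

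Judd and Odell \cite[Corollary 5.13]{JO} showed that the Bourgain index $I(X)$ equals $I_b(X)$ when $I_b(X)\ge\omega^\omega$. The remaining spaces are treated in \S5 (Theorem \ref{finite}), where the two indices can differ. Together these results give $I(X)$ whenever $I_b(X)>\omega$. If $I_b(X)=\omega$, then $I(X)$ is $\omega^2$ or $\omega$ according as $X$ does or does not contain $\ell^1(n)$'s uniformly. We do not translate this last alternative into a condition on the parameters.

We now fix the notation; results of \cite{LT} are numbered as in the arXiv version. Let $\A_n$ be the family of sets with at most $n$ elements, and let $\cS_\gamma$ be the Schreier families of \cite{AA}. Thus $\cS_0=\A_1$, $\cS_1=\{F:|F|\le\min F\}$ and $\cS_{\gamma+1}=\cS_1[\cS_\gamma]$. Here $\M[\cN]$ consists of the unions of $\M$-admissible sequences of members of $\cN$, an associative operation. For regular families, $\iota(\M[\cN])\le\iota(\cN)\cdot\iota(\M)$ \cite[Proposition 10]{LT1}. Also $\iota(\A_c[\cS_\gamma])=\omega^\gamma\cdot c$. A \emph{history} is a sequence $h=(n_1,\dots,n_s)$ of positive integers. We put
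\[
\theta_h=\theta_{n_1}\cdots\theta_{n_s},\qquad \F_h=\F_{n_1}[\F_{n_2}[\cdots[\F_{n_s}]]],
\]
with $\theta_h=1$ and $\F_h=\cS_0$ for the empty history. Iterating the norm equation gives
\begin{equation}\label{iter}
\theta_h\sum_i\|E_ix\|\le\|x\|\quad\text{if $(E_i)$ is $\F_h$-admissible.}
\end{equation}
We shall use two combinatorial results.
\begin{enumerate}
\item[(G)] \cite[Theorem 1.1]{G} Given two hereditary families, there is an infinite $L\subseteq\N$ such that the restriction of one of them to subsets of $L$ is contained in the other.
\item[(A)] \cite[Proposition 3.6]{OTW} Given $\gamma<\omega_1$, $\eta>0$ and an infinite $L\subseteq\N$, there is a probability measure supported on a set $F\in\cS_{\gamma+1}$, $F\subseteq L$, which gives every member of $\cS_\gamma$ mass less than $\eta$.
\end{enumerate}

A \emph{tree} is a set of nonempty finite sequences, its \emph{nodes}, closed under taking nonempty initial segments. If $T$ has no infinite branch, the \emph{rank} of $s\in T\cup\{\emptyset\}$ is defined by $\rk_T(s)=\sup\{\rk_T(s\cat x)+1:s\cat x\in T\}$. The \emph{order} of $T$ is $o(T)=\rk_T(\emptyset)$. A hereditary family is viewed as the tree of increasing enumerations of its nonempty members. If $\F$ is regular, then $\rk_\F(F)\ge\beta$ exactly when $F\in\F^{(\beta)}$. So $o(\F)=\iota(\F)$, and by spreading the order is unchanged when $\F$ is restricted to an infinite set.

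An $\ell^1$-$K$ \emph{sequence} is a finite normalized sequence with $\|\sum a_ix_i\|\ge K^{-1}\sum|a_i|$ for all scalars. The order of the tree of all such sequences in $X$ is $I(X,K)$. Allowing only block sequences gives $I_b(X,K)$. Finally $I(X)=\sup_KI(X,K)$ and $I_b(X)=\sup_KI_b(X,K)$; see \cite{B,JO}. These trees have no infinite branch, since $X$ does not contain $\ell^1$ by (\ref{LT}).

The following principle is our tool for bounding orders.

\begin{lemma}\label{wit}
Suppose that each node of a tree $T$ has a finite nonempty set of \emph{witnesses}, each carrying an ordinal \emph{value} less than $\beta$. Suppose that, for all nodes $s$ and $s\cat x$, every witness of $s\cat x$ yields a witness of $s$ of larger value. Then $T$ has no infinite branch and $o(T)\le\beta$.
\end{lemma}

\begin{proof}
The largest value attached to a node strictly decreases when the node is extended. By induction it is at least the rank of the node.
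\end{proof}

For instance, give $(A_i)\in\T_m(\ep)$ the value $\rk_{\F_m}(\bigcup A_i)$. This shows that $o(\T_m(\ep))\le\alpha_m$, and hence $\rho(\ep)\le\alpha$.

\section{An estimate on the norming functionals}

Let $W$ be the smallest subset of $c_{00}$ which contains the indicators $1_G$, $G\in\F_0$, and contains $\theta_m(f_1+\dots+f_p)$ whenever $f_1,\dots,f_p\in W$ have $\F_m$-admissible supports. Write $f[x]=\sum_if(i)|x(i)|$. It is standard that $\|x\|=\sup_{f\in W}f[x]$.

This gives a combinatorial description of $w$, which we record although the proofs do not need it. By duality, $w(A)$ is the supremum of
\[
\inf\Bigl\{\sum_{f\in W}\lambda_f:\lambda_f\ge0,\ \sum_{f\in W}\lambda_ff\ge\sum_{a\in A}f_a\Bigr\}
\]
over all choices of $f_a\in W$ supported in $J_a$. If $\F_0=\cS_0$, spreading allows us to substitute the $f_a$ for the unit vectors $e_a$ in any member of $W$ supported in $A$. The supremum is then attained at $f_a=e_a$, so $w(A)$ is the fractional covering number of $A$ by $W$.

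Fix $\ep>0$. Let $\U$ be a tree of block sequences in the unit ball of $X$ which is closed under taking nonempty subsequences. The \emph{range} of a vector is the smallest interval containing its support. We single out the following subtrees of $\U$.
\begin{itemize}
\item $H(t)$ consists of the $(x_i)$ for which some $f\in W$ has $f[x_i]\ge t$ for all $i$.
\item $U_0$ consists of the $(x_i)$ for which some $G\in\F_0$ has $\|Gx_i\|_1\ge\ep$ for all $i$.
\item $U_1$ consists of the $(x_i)$ for which there are $m\ge1$ and $(A_i)\in\T_m(\ep)$ such that $A_i$ lies in the range of $x_i$ for all $i$.
\end{itemize}

\begin{lemma}\label{U}
$o(U_0)\le\alpha_0$ and $o(U_1)\le\rho(\ep)$.
\end{lemma}

\begin{proof}
Consider a node $(x_1,\dots,x_p)$ and put $q_i=\max\supp x_i$. For $U_0$, the witnesses are the sets $G\subseteq[1,q_p]$ as in the definition, with value $\rk_{\F_0}(G)$. Intersecting $G$ with $[1,q_{p-1}]$ gives a proper initial segment, which witnesses the shorter node.

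For $U_1$, the witnesses are the pairs $(m,(A_i))$, with value $\rk_{\T_m(\ep)}((A_i))$. There are finitely many of them, because $\ep\le\theta_mw(A_1)\le\theta_mq_1$ bounds $m$. Lemma \ref{wit} applies in both cases.
\end{proof}

As in \cite[Proposition 3]{LT}, the next proof separates the large weights from the small ones.

\begin{proposition}\label{dec}
Let $\delta>\ep$. Let $\kappa$ be a limit ordinal such that $\beta\cdot\alpha_m<\kappa$ for all $\beta<\kappa$ and $m\ge1$. If $o(U_0)<\kappa$ and $o(U_1)<\kappa$, then $o(H(\delta))<\kappa$.
\end{proposition}

\begin{proof}
Choose $N\ge1$ so that $2\theta_m\le\delta-\ep$ for $m>N$. Put $\M=\F_1\cup\dots\cup\F_N$, a regular family of index $\max_{1\le m\le N}\alpha_m$. Let $t\ge\delta$ and suppose that $H'=H(t/\theta_1)$ has order $\beta$. We show that
\begin{equation}\label{rec}
o(H(t))\le\max\{o(U_0),\ o(U_1),\ (\beta+1)\cdot\iota(\M)\}.
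\end{equation}
Since $H(t)$ is empty for $t>1$, finitely many applications of (\ref{rec}) prove the proposition.

A \emph{splitting} of a node $s$ is a representation
\[
s=(y_1)\cat s_1\cat\cdots\cat(y_l)\cat s_l
\]
in which every $s_j$ lies in $H'\cup\{\emptyset\}$ and $Q=\{\max\supp y_j:j\le l\}$ belongs to $\M$. Give it the value
\[
(\beta+1)\cdot\rk_\M(Q)+\rk_{H'}(s_l)<(\beta+1)\cdot\iota(\M).
\]
Deleting the last term of $s$ either shortens $s_l$ or removes the last element of $Q$. In both cases the value increases. We also admit membership in $U_0$ or in $U_1$ as a witness, with the rank in that tree as its value. By Lemma \ref{wit}, it remains to show that every $(x_i)\in H(t)$ has a witness.

Take $f\in W$ with $f[x_i]\ge t$ for all $i$. If $f=1_G$ with $G\in\F_0$, then $(x_i)\in U_0$. Otherwise $f=\theta_m\sum_jf_j$, where the set $C$ of the numbers $\min\supp f_j$ belongs to $\F_m$.

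Suppose that $m>N$, and let $A_i$ be the part of $C$ in the range of $x_i$. Among the $f_j$ whose supports meet $\supp x_i$, all but at most two are supported in distinct intervals $J_a$ associated with $A_i$. Hence
\[
\delta\le f[x_i]\le\theta_m(w(A_i)+2).
\]
So $\theta_mw(A_i)\ge\ep$ for all $i$, and $(x_i)\in U_1$.

Suppose that $m\le N$. Put $q_0=0$ and $q_i=\max\supp x_i$. Let $y_1,\dots,y_l$ be those $x_i$ for which $C$ meets $(q_{i-1},q_i]$. Then $y_1=x_1$. The corresponding set $Q$ arises from a subset of $C$ by moving elements to the right, so $Q\in\M$. Let $s_j$ consist of the terms after $y_j$ and before $y_{j+1}$, or of all terms after $y_l$ if $j=l$. Only one summand of $f$ can meet these terms, namely the last one that starts at or before $\max\supp y_j$. That summand is at least $t/\theta_m\ge t/\theta_1$ on each of them. Thus $s_j\in H'\cup\{\emptyset\}$, and we have a splitting.
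\end{proof}

\section{Upper bounds on the $\ell^1$-index}

Let $g:\N\to\N$ be nondecreasing, with $g(q)\ge q$. Call a block sequence in the unit ball $g$-\emph{sparse} if any two consecutive terms $x,y$ satisfy, with $q=\max\supp x$,
\[
\min\supp y>g(q),\quad\text{and also}\quad\|y\|_\infty\le1/g(q)\ \text{ in case }\alpha_0\ge\omega.
\]
From now on $\U$ is the tree of $g$-sparse sequences. It is closed under subsequences.

The next proposition passes from single functionals to the norm. It combines the blocking of trees from \cite[\S5]{JO} with the use of (G) and (A) in \cite[Proposition 13]{LT}. Analogous results for the Szlenk index of a convex hull are in \cite{C,LPR}.

\begin{proposition}\label{conv}
Let $1\le K<1/\delta$ and $\gamma<\omega_1$. If $o(H(\delta))<\omega^{\gamma+1}$, then $I(X,K)<\omega\cdot\omega^{\gamma+1}$.
\end{proposition}

\begin{proof}
Let $S$ be the tree of all $\ell^1$-$K$ sequences, and suppose that $o(S)\ge\omega\cdot\omega^{\gamma+1}$.

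\smallskip
\noindent\textbf{Claim.} If $\rk_S(s)\ge\beta+\omega$ and $q\in\N$, there is a unit vector $x$ vanishing on $[1,q]$ such that $\rk_S(s\cat x)\ge\beta$. If $\alpha_0\ge\omega$, we may also require that $\|x\|_\infty\le1/q$.

\smallskip
For any $n$ there is a sequence $z$ of length $n+q$ with $\rk_S(s\cat z)\ge\beta$. Let $x$ be a unit vector in the span of $z$. The moduli of its coefficients sum to at least $1$, so $x$ can replace $z$ in any node of $S$ extending $s\cat z$. Hence $\rk_S(s\cat x)\ge\beta$.

The vectors in the span of $z$ that vanish on $[1,q]$ form a subspace $E$ of $c_0$ of dimension at least $n$. Following a well known argument of Milman, take an extreme point $u$ of the unit ball of $(E,\|\cdot\|_\infty)$. It has at least $n$ coordinates of modulus $1$. Otherwise some nonzero $v\in E$ would vanish at all such coordinates, and $u\pm tv$ would lie in that ball for small $t$. If $\alpha_0\ge\omega$, every sufficiently large set contains a member of $\F_0$ with $q$ elements, so $\|u\|\ge q$ when $n$ is large. The vector $x=u/\|u\|$ proves the claim.

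Put $\eta=(1/K-\delta)/3$. We construct integers $1=q_0<q_1<\cdots$ and, for $F\in\cS_{\gamma+1}$, sequences $s_F$ with
\[
s_\emptyset=\emptyset,\qquad\rk_S(s_F)\ge\omega\cdot\rk_{\cS_{\gamma+1}}(F).
\]
At stage $i$, consider the finitely many $F\in\cS_{\gamma+1}$ with $\max F=i$. The claim, with $q=g(q_{i-1})$, gives a vector $x_F$ such that $s_F=s_{F\setminus\{i\}}\cat x_F$ has the required rank. Choose $q_i$ so large that each of these $x_F$ is within $\eta$ of its restriction to $[1,q_i]$. Let $Y_i$ be the finite set of these restrictions.

Every sequence $(y_i)_{i\in F}$ with $y_i\in Y_i$ is $g$-sparse. For each $F\in\cS_{\gamma+1}$, one such sequence satisfies
\begin{equation}\label{low}
\Bigl\|\sum_{i\in F}a_iy_i\Bigr\|\ge(1/K-\eta)\sum_{i\in F}|a_i|\quad\text{for all }(a_i).
\end{equation}

Let $\cH$ consist of $\emptyset$ and the sets $G$ for which $H(\delta)$ has a node $(y_i)_{i\in G}$ with $y_i\in Y_i$. This family is hereditary. Using those nodes as witnesses, valued by their ranks, we obtain $o(\cH)\le o(H(\delta))<\omega^\gamma\cdot c$ for some $c\in\N$. The family $\A_c[\cS_\gamma]$ has order $\omega^\gamma\cdot c$ on every infinite set. So by (G) there is an infinite $L$ such that all members of $\cH$ contained in $L$ belong to $\A_c[\cS_\gamma]$.

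By (A), there is a probability measure $(a_i)_{i\in F}$ with $F\in\cS_{\gamma+1}$ which gives every member of $\cH$ mass less than $\eta$. Take $(y_i)_{i\in F}$ as in (\ref{low}). For any $f\in W$, the set $\{i\in F:f[y_i]\ge\delta\}$ belongs to $\cH$. Therefore $\|\sum a_iy_i\|\le\delta+\eta<1/K-\eta$, which contradicts (\ref{low}).
\end{proof}

The following form of James' argument comes from the proof of \cite[Theorem 1.1]{JO}. We include the short proof.

\begin{lemma}\label{james}
$I_b(X,K^2)\le(I_b(X,K)+1)^2$.
\end{lemma}

\begin{proof}
Let $S$ be the tree of $\ell^1$-$K$ block sequences and put $\beta=o(S)$. For each normalized block sequence $u=(u_i)\notin S$, fix a unit vector $y(u)=\sum b_iu_i$ with $\sum|b_i|>K$. An $\ell^1$-$K^2$ block sequence can be written uniquely as $u^1\cat\cdots\cat u^l\cat v$, where $l\ge0$, $v\in S\cup\{\emptyset\}$, and each $u^j$ is outside $S$ while its nonempty proper initial segments are in $S$. Then $y=(y(u^j))_{j\le l}$ lies in $S\cup\{\emptyset\}$. The value $(\beta+1)\cdot\rk_S(y)+\rk_S(v)$ is less than $(\beta+1)^2$ and decreases under extension. Apply Lemma \ref{wit}.
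\end{proof}

\begin{proposition}\label{upper}
In the critical case, if $\rho(\ep)<\alpha$ for some $\ep\in(0,1)$, then $I_b(X)=\alpha$.
\end{proposition}

\begin{proof}
Choose $\delta$ and $K$ with $\ep<\delta<1/K<1$, and take $g(q)=q$. The ordinals below $\alpha=\omega^{\omega^\xi}$ are closed under sums and products. So Lemma \ref{U} and Proposition \ref{dec} give $o(H(\delta))<\alpha$.

If $\xi\ge1$, choose $\gamma<\omega^\xi$ with $o(H(\delta))<\omega^{\gamma+1}$. Proposition \ref{conv} gives $I_b(X,K)\le I(X,K)<\omega^{1+\gamma+1}<\alpha$.

If $\xi=0$, then $\alpha_0<\omega$, so every block sequence in the unit ball is $g$-sparse. Moreover $c=o(H(\delta))$ is finite. An $\ell^1$-$K$ block sequence of length $n$ therefore satisfies $n/K\le\|\sum x_i\|\le c+\delta n$. This bounds $n$, and again $I_b(X,K)<\alpha$.

By Lemma \ref{james}, $I_b(X,K^{2^j})<\alpha$ for all $j$. Thus $I_b(X)\le\alpha$. The reverse inequality is in (\ref{LT}).
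\end{proof}

\section{The value of the block index}

Say that $P(K,\beta)$ holds if, for every $N$, there is a tree of order at least $\beta$ whose nodes are $\ell^1$-$K$ sequences of finitely supported vectors vanishing on $[1,N]$. Define $P_b(K,\beta)$ in the same way with block sequences. The second part of the next lemma is a version for trees of an observation on spreading models in \cite[\S2]{LT2}.

\begin{lemma}\label{cat}
\begin{enumerate}
\item If $\beta$ is a limit ordinal and $I_b(X,K)\ge\beta$, then $P_b(K,\beta)$ holds.
\item $P(K,\beta)$ implies $P(K/\theta_n,\beta\cdot\alpha_n)$ for all $n\ge1$, and likewise for $P_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\gamma<\beta$, some $\ell^1$-$K$ block sequence of length $N$ has rank at least $\gamma$. Its continuations vanish on $[1,N]$ and form a tree of order at least $\gamma$. Take the union over $\gamma$.

(2) Fix $N$. Let $C$ be the tree of concatenations $s=s_1\cat\cdots\cat s_l$ such that each $s_j$ is an $\ell^1$-$K$ (block) sequence supported in a finite interval $E_j\subseteq(N,\infty)$, and $(E_j)$ is $\F_n$-admissible. Every node of $C$ is an $\ell^1$-$K/\theta_n$ sequence. Allowing $l=0$, we prove by induction on $\gamma$ that
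\[
F=\{\min E_j:j\le l\}\in\F_n^{(\gamma)}\quad\text{implies}\quad\rk_C(s)\ge\beta\cdot\gamma.
\]
Only the successor step needs an argument. If $F\in\F_n^{(\gamma+1)}$, choose $i$ beyond $N$ and all the $E_j$ with $F\cup\{i\}\in\F_n^{(\gamma)}$. Take a tree $T$ as in $P(K,\beta)$, or $P_b(K,\beta)$, supported beyond $i$. The inductive hypothesis, with $E_{l+1}$ starting at $i$, gives $\rk_C(s\cat u)\ge\beta\cdot\gamma$ for all $u\in T$. Hence $\rk_C(s)\ge\beta\cdot\gamma+\beta$. Finally take $l=0$ and $\gamma=\alpha_n$.
\end{proof}

\begin{theorem}\label{main}
For every mixed Tsirelson space $X$ and every $\ep\in(0,1)$,
\[
I_b(X)=(\alpha_0\vee\rho(\ep))\cdot\sup_{n\ge1}\alpha_n^\omega .
\]
In particular, in the critical case $\alpha=\omega^{\omega^\xi}$, $\xi\ge0$,
\[
I_b(X)=\begin{cases}\omega^{\omega^\xi\cdot2}&\text{if }\sup_mo(\T_m(\ep))=\alpha,\\[2pt]
\omega^{\omega^\xi}&\text{otherwise,}\end{cases}
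\]
and the condition does not depend on $\ep$.
\end{theorem}

\begin{proof}
Since $\rho(\ep)\le\alpha$, the proposed value lies between the two bounds in (\ref{LT}). So we may assume that we are in the critical case. Then $\sup_n\alpha_n^\omega=\alpha$. The proposed value is $\alpha$ if $\rho(\ep)<\alpha$, and it is $\alpha^2$ if $\rho(\ep)=\alpha$. Proposition \ref{upper} settles the first case.

Suppose that $\rho(\ep)=\alpha$. For each nonempty finite set $A$, choose a unit vector $x_A$ supported in $[\min A,\max A]$ at which $w(A)$ is attained. If $(A_i)\in\T_m(\ep)$, the intervals $J_a$ associated with the various $A_i$ together form an $\F_m$-admissible sequence. Hence
\[
\Bigl\|\sum_ia_ix_{A_i}\Bigr\|\ge\theta_m\sum_i|a_i|w(A_i)\ge\ep\sum_i|a_i|.
\]
It follows that $I_b(X,1/\ep)\ge o(\T_m(\ep))$ for every $m$, so $I_b(X,1/\ep)\ge\alpha$. By Lemma \ref{cat}, $I_b(X)\ge\sup_n\alpha\cdot\alpha_n=\alpha^2$. The reverse inequality is in (\ref{LT}).
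\end{proof}

In the critical case, \cite[Proposition 13]{LT} yields $I_b(X)=\alpha$ under the following hypothesis: for every $\ep>0$ there is a regular family $\G$ with $\iota(\G)<\alpha$ such that every large $m$ admits a history $h$ with $\theta_m<\ep\theta_h$ and $\F_m\subseteq\G[\F_h]$. It is natural to ask whether this hypothesis is necessary, since it would then give a criterion by inclusions alone. It is not necessary, even if all the eligible histories are used at once.

\begin{proposition}\label{example}
There are regular families $\F_m$ with $\iota(\F_m)=\omega^{m+1}$ such that $X=T(\cS_0,(2^{-m},\F_m)_{m=1}^\infty)$ has $I_b(X)=\omega^\omega$, although the following holds for every $m$. If $\cN_m=\bigcup\{\F_h:\theta_h>\theta_m\}$, then every regular $\G$ with $\F_m\subseteq\G[\cN_m]$ has $\iota(\G)\ge\omega^m$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $\cN$ be hereditary and $\G$ regular.
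\begin{enumerate}
\item[(O)] The sequences $A_1<\dots<A_p$ of nonempty sets outside $\cN$ whose union lies in $\G[\cN]$ form a tree of order at most $\iota(\G)$.
\end{enumerate}
Indeed, write the union as a $\G$-admissible union of sets $B_j\in\cN$. No $A_i$ is contained in a single $B_j$, so each $A_i$ contains some $\min B_j$. Thus $\{\max A_i:i\le p\}\in\G$, and the rank of this set serves as a value in Lemma \ref{wit}.

Given $s\in\N$, define cells as follows. A $0$-\emph{cell} is a singleton. A $j$-\emph{window} is an interval partitioned into $(j-1)$-cells, whose number exceeds the largest element of the first of them. A $j$-\emph{cell} is an interval partitioned into $2s$ $j$-windows. By induction, cells can be built from any starting point.

Partition $\N$ into infinite sets $N_1,N_2,\dots$. Choose intervals $Z_1<Z_2<\cdots$ such that, for $l\in N_m$, $Z_l$ is an $s$-cell with $s=2m$. For $1\le u\le2s$, obtain $B_{l,u}$ from $Z_l$ by removing the $u$th window of each of its $j$-cells, $1\le j\le s$. A point of $Z_l$ lies in exactly $s$ windows, so it belongs to at least half of the sets $B_{l,u}$.

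Let $\langle B\rangle$ be the smallest hereditary spreading family containing $B$, and put
\[
\cH=\cS_1\cup\bigcup_{l,u}\langle B_{l,u}\rangle,\qquad
\cH_m=\cH\cup\bigcup_{l\in N_m}\langle Z_l\rangle,\qquad \F_m=\cS_m[\cH_m].
\]
The size of a member of $\cH_m$ is bounded in terms of its minimum. So $\cH_m$ is regular of index $\omega$. As $\F_m\supseteq\cS_{m+1}$, it follows that $\iota(\F_m)=\omega^{m+1}$.

Let $m\ge4$ and $A\in\cS_{m-3}[\cH_m]$. Each $\cH_m$-piece of $A$ either lies in $\cH$ or comes from a subset of some $Z_l$. In the latter case choose $u$ uniformly at random and keep only the points that come from $B_{l,u}$. This produces a random subset of $A$ which lies in $\cS_{m-3}[\cH]\subseteq\F_{m-3}$ and contains each point of $A$ with probability at least $1/2$. Averaging (\ref{iter}) gives $w(A)\le2\cdot2^{m-3}$, that is, $\theta_mw(A)\le1/4$. Since $\F_m=\cS_3[\cS_{m-3}[\cH_m]]$, (O) gives $o(\T_m(1/2))\le\omega^3$. Hence $\rho(1/2)\le\omega^4$, and $I_b(X)=\omega^\omega$ by Theorem \ref{main}.

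Now fix $m$ and $l\in N_m$, and put $\K=\bigcup_{n\ne m}\cH_n$. We show that no $G\in\K$ meets all the $(j-1)$-cells of a $j$-cell $C$ of $Z_l$. We may assume that $G\subseteq Z_l$. Then $G\in\cS_1$ or $G\in\langle B_{l,u}\rangle$ for some $u$. This is because a set coming from an earlier $Z_{l'}$ has fewer than $\min Z_l$ elements, while later ones contribute nothing. A member of $\cS_1$ cannot meet all the cells of a window. If $G\in\langle B_{l,u}\rangle$ and $V$ is the $u$th window of $C$, then
\[
|G\cap[1,\max V]|\le|B_{l,u}\cap[1,\max V]|<\min V,
\]
so $G$ misses a cell of $V$.

Put $\K^1=\K$ and $\K^j=\K[\K^{j-1}]$. By the preceding paragraph, no $1$-cell of $Z_l$ lies in $\K^1$. If a $j$-cell of $Z_l$ is a $\K$-admissible union, then one of its $(j-1)$-cells contains no minimum of a piece, and so lies inside a single piece. By induction, no $j$-cell of $Z_l$ lies in $\K^j$.

If $h=(n_i)$ and $\theta_h>\theta_m$, then $\sum n_i<m$. So $\F_h$ is a composition of fewer than $2m$ families contained in $\K$. Thus $\cN_m\subseteq\K^{2m}$ and $Z_l\notin\cN_m$. The sequences $(Z_l)_{l\in F}$ with $F\in\cS_m$ and $F\subseteq N_m$ have their unions in $\F_m$, and they form a tree of order $\omega^m$. An application of (O) completes the proof.
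\end{proof}

\section{Families of finite index}

By (\ref{LT}) and \cite[Corollary 5.13]{JO}, Theorem \ref{main} also computes $I(X)$, except when
\[
\alpha_n<\omega\ \text{ for all }n\ge1,\qquad\omega^k\le\alpha_0<\omega^{k+1}\ \text{ for some }k<\omega.
\]
We assume this throughout the section. For $n\ge1$, the members of $\F_n$ have at most $\alpha_n$ elements, and $\F_n$ contains all sets of that size which lie far enough to the right. For a history $h=(n_1,\dots,n_s)$ put $\alpha_h=\alpha_{n_1}\cdots\alpha_{n_s}$, with $\alpha_h=1$ for the empty history. Define
\[
\tau(n)=\max_h\theta_h\min\{1,\alpha_h/n\}.
\]
The maximum exists, because the empty history gives $1/n$ and only finitely many $h$ have $\theta_h\ge1/n$. The function $\tau$ is nonincreasing. The function $\phi(n)=n\tau(n)$ is nondecreasing, and concatenating histories shows that $\phi(nn')\ge\phi(n)\phi(n')$. The relevant condition is
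\begin{equation}\tag{$*$}
\sup_n\frac{\tau(rn)}{\tau(n)}=1\quad\text{for every }r\in\N .
\end{equation}

\begin{theorem}\label{finite}
\begin{enumerate}
\item If $k\ge2$, then $I(X)=I_b(X)=\omega^{k+1}$.
\item If $k\le1$ and $(*)$ holds, then $I_b(X)=\omega^2$ and $I(X)=\omega^3$.
\item If $k=1$ and $(*)$ fails, then $I(X)=I_b(X)=\omega^2$.
\item If $k=0$ and $(*)$ fails, then $I(X)=\omega^2$ if $X$ contains $\ell^1(n)$'s uniformly, and $I(X)=\omega$ otherwise.
\end{enumerate}
\end{theorem}

Both values in (4) occur, since $c_0$ and, up to isomorphism, the spaces $\ell^p$ with $1<p<\infty$ belong to the class \cite{Be}. The theorem also covers the Schreier spaces of finite order, whose $\ell^1$-indices are studied in \cite{AJO}. For the classical families it leads to the following statement.

\begin{corollary}\label{classical}
Suppose that $k=0$ and $\F_n=\A_{\alpha_n}$ for all $n\ge1$. Then $I_b(X)=\omega^2$ if $(*)$ holds, and $I_b(X)=\omega$ otherwise. Schlumprecht's space \cite{S} has $I_b=\omega^2$ and $I=\omega^3$.
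\end{corollary}

A criterion of this kind is stated without proof, under an extra hypothesis, in \cite[Proposition 28]{LT}. In the arXiv version the two values are interchanged, as Schlumprecht's space shows.

We need three lemmas. First note that there is a nondecreasing function $N(\cdot)$ such that
\begin{equation}\label{tau}
\tau(n)\sum_{j=1}^n\|E_jx\|\le\|x\|\quad\text{if }E_1<\dots<E_n\text{ and }\min E_1\ge N(n).
\end{equation}
To see this, take $h$ attaining $\tau(n)$, and apply (\ref{iter}) to the $\min\{\alpha_h,n\}$ sets with the largest $\|E_jx\|$. For the families in Corollary \ref{classical} we may take $N\equiv1$.

\begin{lemma}\label{Fzero}
There is an ordinal $\beta_0\ge1$, with $\beta_0<\omega^{\max\{k,1\}}$, such that for every $\ep>0$ we have $o(U_0)\le\beta_0$ provided $g$ grows fast enough.
\end{lemma}

\begin{proof}
If $k=0$, take $\beta_0=\alpha_0$. Let $k\ge1$. For $G\in\F_0$ write $\rk_{\F_0}(G)=\omega\cdot\beta(G)+n(G)$ with $n(G)<\omega$. Then $\beta_0=\beta(\emptyset)+1<\omega^k$. Require that $\ep g(q)>n(G)$ for all $G\in\F_0$ contained in $[1,q]$.

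Use the witnesses from Lemma \ref{U}, now with the value $\beta(G)$. Suppose that $G$ witnesses $s\cat x$. Let $q$ be the largest integer in the supports of the terms of $s$, and put $G'=G\cap[1,q]$. Since $\|Gx\|_1\ge\ep$ and $\|x\|_\infty\le1/g(q)$, we have $|G\setminus G'|>n(G')$. Each added element lowers the rank, so $\beta(G)<\beta(G')$. Apply Lemma \ref{wit}.
\end{proof}

\begin{lemma}\label{fail}
Suppose that $(*)$ fails and let $\ep>0$. There is $R\in\N$ such that no $\T_m(\ep)$ has a node $(A_1,\dots,A_R)$ with $\min A_1\ge N(\alpha_m)$. Moreover, $o(U_1)\le R$ provided $g$ grows fast enough.
\end{lemma}

\begin{proof}
There are $r$ and $c<1$ with $\tau(rn)\le c\tau(n)$ for all $n$. So some power $R$ of $r$ satisfies $\tau(Rn)<\ep\tau(n)$ for all $n$. Given a node as in the statement, let $A_i$ be a smallest term and put $n=|A_i|$. Then $Rn\le\alpha_m$, and (\ref{tau}) gives
\[
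\theta_m\le\tau(\alpha_m)\le\tau(Rn)<\ep\tau(n)\le\ep/w(A_i),
\]
a contradiction.

Now require that $g(q)\ge N(\alpha_m)$ whenever $\theta_mq\ge\ep$. Suppose that $(m,(A_i))$ witnesses a node $(x_i)\in U_1$ of length $R+1$. Then $\theta_m\max\supp x_1\ge\ep$, so $(A_2,\dots,A_{R+1})$ is a node of the kind just excluded.
\end{proof}

The third lemma is a variant of the estimate for rapidly increasing sequences that goes back to \cite{S}.

\begin{lemma}\label{RIS}
Suppose that $(*)$ holds. There is a constant $C$ with the following property. Let $(y_j)_{j=1}^n$ be a block sequence in the unit ball and let $b\ge2$ be an integer. Assume that
\begin{enumerate}
\item[(i)] for each $G\in\F_0$, fewer than $b$ indices $j$ have $\|Gy_j\|_1>1/n$;
\item[(ii)] for each $m\ge1$, at most one index $j$ has $\|y_j\|_{(m)}>\max\{2\theta_m,1/n\}$.
\end{enumerate}
Then $\|\sum_jy_j\|\le Cb\,\phi(n)$.
\end{lemma}

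\begin{proof}
For $f\in W$ and $1/n\le t\le1$, put
\[
\nu(f,t)=|\{j:f[y_j]>2t\}|,\qquad M(t)=\max\{\alpha_h:\theta_h\ge t\}.
\]
We prove that $\nu(f,t)\le bM(t)-1$ by induction on the construction of $f$. For $f=1_G$ this follows from (i). Let $f=\theta_m(f_1+\dots+f_p)$, where $p\le\alpha_m$. If $\theta_m<t$, then $\nu(f,t)\le1$ by (ii). Suppose that $\theta_m\ge t$. At most $p-1$ of the $y_j$ meet more than one $f_i$. Any other $y_j$ counted by $\nu(f,t)$ is counted by some $\nu(f_i,t/\theta_m)$. Hence
\[
\nu(f,t)\le p-1+p\,(bM(t/\theta_m)-1)\le b\,\alpha_mM(t/\theta_m)-1\le bM(t)-1 .
\]

Arrange the numbers $f[y_j]$ as $c_1\ge\dots\ge c_n$. We claim that $c_j\le2b\tau(j)$. Otherwise choose $t$ with $b\tau(j)<t<c_j/2$. Then $1/n\le t\le1$ and $j\le\nu(f,t)<bM(t)$. So some $h$ has $\theta_h\ge t$ and $\alpha_h>j/b$. This gives $\tau(j)\ge t/b$, a contradiction.

It remains to bound $\sum_{j\le n}\tau(j)$. By $(*)$, $\phi$ is not constant, so $\lambda=\phi(a)>1$ for some $a\ge2$. If $n/a^{s+1}<j\le n/a^s$, then $\phi(j)\le\lambda^{-s}\phi(n)$. The reciprocals of these $j$ sum to at most $a$. Therefore
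\[
\sum_{j\le n}\tau(j)=\sum_{j\le n}\frac{\phi(j)}{j}\le\frac{a}{1-1/\lambda}\,\phi(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By (\ref{LT}), $I_b(X)=\omega^{k+1}$ if $k\ge1$, and $\omega\le I_b(X)\le\omega^2$ if $k=0$.

We first prove the upper bounds. Let $j\ge\max\{k,1\}$ be an integer, and suppose that $j\ge2$ or that $(*)$ fails. Given $K$, choose $0<\ep<\delta<1/K$. For a suitable $g$, Lemma \ref{Fzero} gives $o(U_0)<\omega^j$. Also $o(U_1)<\omega^j$. This follows from $o(U_1)\le\rho(\ep)\le\omega$ when $j\ge2$, and from Lemma \ref{fail} otherwise. Propositions \ref{dec} and \ref{conv}, with $\kappa=\omega^j$ and $\gamma=j-1$, give $I(X,K)<\omega^{j+1}$. Hence $I(X)\le\omega^{j+1}$. This proves (1), (3), and the upper bounds in (2) and (4).

To finish (4), note that every $I(X,K)$ is finite if $X$ does not contain $\ell^1(n)$'s uniformly. In the opposite case there are arbitrarily long $\ell^1$-$K$ sequences for some $K$. Given $N$, divide such a sequence into groups of $N+1$ terms. In the span of each group choose a unit vector vanishing on $[1,N]$, and approximate it by a finitely supported one. This shows that $P(2K,\omega)$ holds. Repeated use of Lemma \ref{cat} gives $I(X)\ge\sup_s\omega\cdot\alpha_1^s=\omega^2$.

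It remains to prove the lower bounds in (2). Assume that $k\le1$ and $(*)$ holds, and put $b=\beta_0+1<\omega$. Given $r\in\N$, choose $n$ with $\tau(rn)\ge\tau(n)/2$.

\smallskip
\noindent\emph{Step 1. $P_b(K_0,\omega)$ holds for some $K_0$.} If $k=1$, use unit vectors indexed by large members of $\F_0$. If $k=0$, Lemma \ref{RIS} applies to any $n$ distinct unit vectors. So $\|1_B\|\le Cb\,\phi(n)$ when $|B|=n$. If $B_1<\dots<B_r$ are such sets beyond $N(rn)$, then (\ref{tau}) gives
\[
\Bigl\|\sum_ia_i1_{B_i}\Bigr\|\ge\tau(rn)\,n\sum_i|a_i|\ge\tfrac12\phi(n)\sum_i|a_i|.
\]
Since $r$ is arbitrary, $K_0=2Cb$ will do. In both cases Lemma \ref{cat} yields $I_b(X)=\omega^2$.

\smallskip
\noindent\emph{Step 2. Interlacing.} Given $d$ and $L$, take an $\ell^1$-$K_0$ block sequence of length $dL$, as far to the right as we please. Let $y_1,\dots,y_d$ be the averages of its consecutive groups of $L$ terms. Then
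\[
\|y_l\|\le1,\qquad\|y_l\|_\infty\le1/L,\qquad\Bigl\|\sum_la_ly_l\Bigr\|\ge K_0^{-1}\sum_l|a_l|.
\]
If $E_1<\dots<E_p$ and $p\le L$, there are fewer than $2L$ incidences between these sets and the supports of the $L$ terms making up $y_l$. Thus $\|y_l\|_{(m)}\le2\theta_m$ whenever $\alpha_m\le L$.

Let $g$ be given by Lemma \ref{Fzero} for $\ep=1/n$. Choose successively $n$ such systems $(y_{j,l})_{l\le d}$, supported in intervals $E_1<\dots<E_n$, with parameters $L_1,\dots,L_n$. With $q_j=\max E_j$, we require that
\[
\min E_{j+1}>g(q_j),\qquad L_{j+1}\ge g(q_j),\qquad L_{j+1}\ge\alpha_m\ \text{ if }\ \theta_mq_j>1/n .
\]
For fixed $l$ the sequence $(y_{j,l})_{j\le n}$ is $g$-sparse, so it satisfies (i) of Lemma \ref{RIS}. It also satisfies (ii). Indeed, if $\|y_{j,l}\|_{(m)}>1/n$, then $\theta_mq_j>1/n$, and so $\|y_{j',l}\|_{(m)}\le2\theta_m$ for all $j'>j$. The vectors $z_l=\sum_jy_{j,l}$ therefore satisfy
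\begin{equation}\label{string}
\|z_l\|\le Cb\,\phi(n),\qquad\sum_{j=1}^n\Bigl\|E_j\sum_{l=1}^da_lz_l\Bigr\|\ge\frac n{K_0}\sum_{l=1}^d|a_l|.
\end{equation}
Call $(z_l)_{l\le d}$ a \emph{string}. The number $n$ of intervals that it uses does not depend on its length $d$.

\smallskip
\noindent\emph{Step 3. The tree.} Concatenate $r$ strings, all beyond $N(rn)$, placing the intervals of each after those of the previous one. Altogether $rn$ intervals are used. By (\ref{tau}) and (\ref{string}), the concatenation satisfies a lower $\ell^1$-estimate with constant
\[
\tau(rn)\,n/K_0\ge\phi(n)/(2K_0).
\]
After normalization it is an $\ell^1$-$K_1$ sequence, where $K_1=2CbK_0$ does not depend on $r$.

Consider the tree formed by these sequences and their initial segments. The length of each string can be chosen freely after the earlier strings are fixed. By downward induction on $i$, a node consisting of $i$ complete strings has rank at least $\omega\cdot(r-i)$. So the tree has order at least $\omega\cdot r$. As $r$ and the starting point are arbitrary, $P(K_1,\omega^2)$ holds. Lemma \ref{cat} now gives $I(X)\ge\sup_s\omega^2\cdot\alpha_1^s=\omega^3$.
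\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
If $(*)$ holds, apply Theorem \ref{finite}(2). If it fails, Lemma \ref{fail} with $N\equiv1$ gives $\rho(1/2)<\omega$, and Theorem \ref{main} gives $I_b(X)=\omega$.

Schlumprecht's space corresponds to $\F_0=\cS_0$, $\F_n=\A_{n+1}$ and $\theta_n=1/\log_2(n+2)$. Here $\tau(n)\ge1/\log_2(n+1)$ for all $n$. If $(*)$ failed, $\tau(r^s)$ would decay geometrically in $s$ for some $r$. So $(*)$ holds, and Theorem \ref{finite}(2) applies.
\end{proof}

\end{document}
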